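\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hem}{\overline{\mathbb S^m_+}}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Hh}{\widehat H}
\newcommand{\oG}{\overline\Gamma}

\begin{document}

\title[Classification for degenerate conformal equations]{Escobar type classification theorems for fully nonlinear degenerate conformal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the continuous viscosity solutions of fully nonlinear degenerate conformal equations on the hemisphere with constant boundary mean curvature $c$. For every elliptic data, $c$ is positive and the metric is that of a Euclidean ball. We also classify the solutions when a boundary point is removed, with no hypothesis near that point. For cones that are convex or have convex complement, we determine exactly when all solutions with $c>0$ are flat.

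These results extend the non-existence theorem of Abanto--Espinar ($c\le0$), the half-space theorem of Y.Y. Li ($c=0$), and the scalar-flat theorems of Escobar and Li--Zhu.
\end{abstract}

\maketitle

\section{Introduction}

The Yamabe problem with boundary asks for a conformal metric with constant scalar curvature and constant boundary mean curvature. Its model is the closed hemisphere $\Hem$, where the scalar-flat solutions were found by J. Escobar.

\begin{quote}
{\bf Theorem \cite{Esc}.} {\it A scalar-flat conformal metric on $\Hem$, $m\ge3$, with constant boundary mean curvature is isometric to a Euclidean ball.}
\end{quote}

Y.Y. Li and M. Zhu \cite{LZ} solved the same problem on the half-space, that is, on the hemisphere minus a boundary point, without any condition at infinity.

The fully nonlinear version concerns the eigenvalues $\lambda(g)$ of the Schouten tensor. Put $\Gamma_m=\{\lambda_i>0\text{ for all }i\}$ and $\Gamma_1=\{\sum\lambda_i>0\}$. An \emph{elliptic data} $(f,\Gamma)$ consists of an open convex symmetric cone $\Gamma_m\subset\Gamma\subset\Gamma_1$ and a symmetric elliptic function $f$ that is positive in $\Gamma$ and vanishes on $\partial\Gamma$. The non-degenerate problem $f(\lambda(g))=1$, $h(g)=c$ is well understood on the hemisphere and on the half-space \cite{LL,CE,CLL2}. The degenerate problem $f(\lambda(g))=0$ depends only on the cone:
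\begin{equation}\label{P}
\lambda(g)\in\partial\Gamma\ \text{ in the interior},\qquad h(g)=c\ \text{ on the boundary}.
\end{equation}
Here $h(g)$ is the mean curvature, equal to $1$ for the unit ball. For general elliptic data and $m\ge3$, the following results are known.

\begin{quote}
{\bf Theorem \cite{AE}.} {\it If $c\le0$, then \eqref{P} has no $C^{2,\alpha}$ solution on $\Hem$.}
\end{quote}

\begin{quote}
{\bf Theorem \cite{Li}.} {\it If $c=0$, every Lipschitz viscosity solution of \eqref{P} on the half-space is a constant multiple of the Euclidean metric.}
\end{quote}

Neither covers $c>0$, the range in which solutions on $\Hem$ exist. There the boundary condition has the wrong sign for comparison. The method of moving spheres then relies on the strong maximum principle and the Hopf lemma, and both fail for \eqref{P}.

For the $\sigma_k$-curvatures of smooth metrics on $\Hem$ one can integrate by parts instead. Rigidity theorems were obtained in this way by X. Chen and W. Wei \cite{CW1} for constant mean curvature, and in \cite{CaW,CW2} for the variational boundary curvature. We claim no novelty in that special case.

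B.Z. Chu, Y.Y. Li and Z. Li \cite{CLL1,CLL2} work with a larger class of cones, which we adopt. From now on $m\ge2$, and $\Gamma\subsetneq\R^m$ is a non-empty open symmetric cone with $\Gamma+\Gamma_m\subset\Gamma$. Put
$$\lambda^*=(1,-1,\dots,-1),\qquad\lambda_*=(-1,0,\dots,0).$$
They show that $\lambda^*\notin\oG$ is the optimal condition for the non-degenerate Liouville theorems in $\R^m$ and in the half-space. They also settle the degenerate equation in $\R^m$. Half-space analogues are announced in \cite{CLL1}, but we know of no published one for \eqref{P} with $c\ne0$ and general cones.

Let $\C$ be the set of symmetric matrices with eigenvalues in $\oG$. Our structural hypothesis is ellipticity in the negative directions:
\begin{quote}
{\bf (E)} There is $\theta\in(0,1)$ such that $X+t(e\otimes e-\theta I)\in\C$ whenever $X\in\C$, $|e|=1$ and $0<t\le-X(e,e)$.
\end{quote}
\emph{Every convex cone satisfies} (E), by Lemma \ref{cones}. If $m\geq3$, it also satisfies $\lambda^*\notin\oG$. So for $m\ge3$ the first two theorems below apply to every elliptic data.

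We now describe the contents. Section \ref{S2} attaches to each point the flat conformal metric tangent to $g$ there, and collects the tools. Section \ref{S3} proves two sharp gradient estimates for $c>0$. The first says that each tangent flat metric has boundary mean curvature at least $c$. The second says that, along the boundary, its conformal factor is at least that of $g$. Together they replace the strong maximum principle, and in Section \ref{S4} they give:

\begin{quote}
{\bf Theorem \ref{A}.} {\it Assume {\rm(E)}. If $g$ is a continuous viscosity solution of \eqref{P} on $\Hem$, then $c>0$ and $g$ is the metric of a Euclidean ball of radius $1/c$.}
\end{quote}

In Section \ref{S5} we remove a boundary point. Let
$$\mu_\Gamma=\inf\{t:(t,-1,\dots,-1)\in\oG\}\in[0,\infty],$$
so that $\lambda^*\notin\oG$ means $\mu_\Gamma>1$.

\begin{quote}
{\bf Theorem \ref{B}.} {\it Assume {\rm(E)} and $\lambda^*\notin\oG$. Let $g=w^{-2}|dx|^2$ be a continuous viscosity solution of \eqref{P} on $\{x_m\ge0\}$.
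\begin{enumerate}
\item If $c>0$, then $w=\frac{c}{2|z_m|}|x-z|^2$ for some $z$ with $z_m<0$.
\item If $c=0$, then $w$ is constant.
\item If $c<0$, then $\mu_\Gamma<\infty$ and $w=w_0(1+k|c|x_m/w_0)^{-1/k}$, where $w_0>0$ and $k=(\mu_\Gamma-1)/2$.
\end{enumerate}}
\end{quote}

Explicit examples show that these results are sharp.

\begin{quote}
{\bf Theorem \ref{Csharp}.} {\it Let $c>0$, and let $\Gamma$ or its complement be convex. All solutions of \eqref{P} on $\Hem$ are flat if and only if $\lambda_*\notin\oG$. All solutions on the half-space are flat if and only if $\lambda_*,\lambda^*\notin\oG$. The ``only if'' statements hold for every cone.}
\end{quote}

In particular, the condition $\lambda^*\notin\oG$ of \cite{CLL2} does not suffice in the degenerate case. Section \ref{S6} treats $m=2$, where Theorem \ref{Csharp} covers all cones. For $m\ge3$ and $c>0$, we do not know whether (E) can be weakened to the necessary condition $\lambda_*\notin\oG$.

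\section{Conformal metrics via tangent flat metrics}\label{S2}

\subsection{The elliptic problem}
Let $H=\{x\in\R^m:x_m\ge0\}$, with interior $H^\circ$, and identify $\Hem$ conformally with $\Hh=H\cup\{\infty\}$. For $g=w^{-2}|dx|^2$ we have $h(g)=\partial_mw$, and $\lambda(g)$ consists of the eigenvalues of $wM[w]$, where
$$M[w]=\nabla^2w-\frac{|\nabla w|^2}{2w}I.$$
The interior $\C^\circ$ of $\C$ consists of the matrices with eigenvalues in $\Gamma$. Adding a positive definite matrix to an element of $\C$ gives an element of $\C^\circ$. Also $0\in\partial\C$, and no negative definite matrix lies in $\C$.

\begin{definition}[cf. \cite{Li}]
An upper semicontinuous $w\ge0$ is a \emph{subsolution} if every smooth $\varphi$ touching $w$ from above at a point $x$ with $w(x)>0$ satisfies $M[\varphi](x)\in\C$ when $x_m>0$, and $\partial_m\varphi(x)\ge c$ when $x_m=0$.

A continuous $w>0$ is a \emph{supersolution} if every smooth $\varphi$ touching $w$ from below at $x$ satisfies $M[\varphi](x)\notin\C^\circ$ when $x_m>0$, and $\partial_m\varphi(x)\le c$ when $x_m=0$. A \emph{solution} is both.
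\end{definition}

Classical solutions are solutions in this sense. The interior conditions are invariant under M\"obius transformations, in particular under the Kelvin transforms
$$w_{z,r}(x)=\frac{|x-z|^2}{r^2}\,w\Big(z+r^2\frac{x-z}{|x-z|^2}\Big).$$
The boundary conditions are invariant under those preserving $\Hh$. Conditions at $\infty$ are read on $w^*=w_{0,1}$ at the origin.

If $b^{-2}|dx|^2$ is the hyperbolic metric of a ball or half-space and $u=w/b$, then $\lambda(g)$ consists of the eigenvalues of $u\M[u]$, where, with respect to the hyperbolic metric,
$$\M[u]=\nabla^2u-\frac{|\nabla u|^2+u^2}{2u}I .$$

\subsection{Tangent flat metrics}
Given $x$, a value $w>0$ and a gradient $p$, the function
$$\xi(y)=w+p\cdot(y-x)+G|y-x|^2,\qquad G=\frac{|p|^2}{4w},$$
has these data at $x$ and satisfies $M[\xi]=0$. We call it the \emph{tangent flat function}. If $p\ne0$, then $\xi=G|y-z|^2$ with $z=x-p/(2G)$, and
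\begin{equation}\label{shift}
M[\xi+t]=\frac{2Gt}{\xi+t}\,I\qquad(t\in\R,\ \xi+t>0).
\end{equation}
On $\partial H$ the derivative $\partial_m\xi$ equals the constant
\begin{equation}\label{defa}
a=p_m-\frac{x_m|p|^2}{2w}=-2Gz_m .
\end{equation}
The construction commutes with M\"obius transformations. Up to sign, $a$ is the auxiliary function used for the $\sigma_k$-equation in \cite{CW2}, while $G$ is a P-function of a kind familiar from critical semilinear equations.

\subsection{Conditions on the cone}
The convex case of the next lemma is a matrix form of R. Yuan's partial uniform ellipticity \cite{Yu}.

\begin{lemma}\label{cones}
Condition {\rm(E)} implies $\lambda_*\notin\oG$. It holds if $\Gamma$ is convex. It also holds if $\R^m\setminus\Gamma$ is convex and $\lambda_*\notin\oG$.
\end{lemma}

\begin{proof}
If $-e\otimes e\in\C$, then (E) with $t=1$ gives $-\theta I\in\C$, which is false.

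Suppose that the complement is convex and $\lambda_*\notin\oG$. Then the complement of $\C$ is an open convex cone containing $\theta I-e\otimes e$ for some $\theta\in(0,1)$. It is therefore stable under addition of $t(\theta I-e\otimes e)$, which gives (E).

Now let $\Gamma$ be convex. Then $\C$ is convex, and averaging over permutations shows $\Gamma\subset\Gamma_1$. Let $k$ be the least integer such that any $k$ entries of any point of $\oG$ have non-negative sum. Let $\chi=(0,\dots,0,1,\dots,1)$ have $k-1$ zeros.

We claim that $\chi\in\Gamma$. Otherwise a supporting functional at $\chi$ has non-negative coefficients and involves only the first $k-1$ entries. Averaging it over their permutations contradicts the choice of $k$. Thus $\chi-\theta_0(1,\dots,1)\in\oG$ for some $\theta_0\in(0,1)$.

Let $X\in\partial\C$ with $X(e,e)<0$. Let $A\ge0$ be a supporting normal at $X$ of trace one, so that $\operatorname{tr}(AY)\ge0=\operatorname{tr}(AX)$ for $Y\in\C$. Since $X$ minimizes $\operatorname{tr}(A\,\cdot)$ among its orthogonal conjugates, $X$ and $A$ have a common eigenbasis, with eigenvalues $\lambda_1\le\dots\le\lambda_m$ and $\nu_1\ge\dots\ge\nu_m$. Then $m\nu_k\ge\nu\cdot\chi\ge\theta_0$.

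Moreover $\lambda_1<0\le\lambda_1+\dots+\lambda_k$, so $\lambda_i\ge|\lambda_1|/m$ for $i\geq k$. Writing $e=(e_i)$ in this basis, $X(e,e)<0$ forces $\sum_{i\le k}e_i^2\ge1/(m+1)$. Hence
$$A(e,e)\ge\frac{\theta_0}{m(m+1)}=:2\theta .$$
So $e\otimes e-\theta I$ points strictly into $\C$ at every such $X$. The segment in (E) stays in $\{X(e,e)<0\}$, and hence cannot leave $\C$.
\end{proof}

\subsection{Doubling of variables and comparison}
We use the theorem of sums \cite[Theorem 3.2]{CIL}. Let $u_1$ be upper and $u_2$ lower semicontinuous, and let $F$ be $C^2$. Suppose that $u_1(y)-u_2(x)-F(x,y)$ has an interior local maximum. Then for each $\eta>0$ there are a limiting upper jet $(\nabla_yF,X)$ of $u_1$ at $y$ and a limiting lower jet $(-\nabla_xF,Y)$ of $u_2$ at $x$ with
$$X(\zeta',\zeta')-Y(\zeta,\zeta)\le\nabla^2F\big((\zeta,\zeta'),(\zeta,\zeta')\big)+\eta(|\zeta|^2+|\zeta'|^2).$$
The interior conditions on $M$ and $\M$ are closed, so they hold for these jets.

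In hyperbolic space we apply this in normal coordinates to $F=\kappa\,d(x,y)$, with $\kappa>0$ and $x\ne y$. Identify the tangent spaces by parallel transport. Let $e$ be the direction from $x$ to $y$, and put $\Pi=I-e\otimes e$. By the second variation formula, for given $\alpha,\eta>0$ there are jets $(\kappa e,X)$ and $(\kappa e,Y)$ with
\begin{equation}\label{sums}
X(e,e)\le\eta,\qquad\alpha^2X-Y\le\kappa\,\frac{(\alpha^2+1)\cosh d-2\alpha}{\sinh d}\,\Pi+\eta I .
\end{equation}

The interior case of the next lemma goes back to \cite{Li,LNW}.

\begin{lemma}\label{comp}
Let $O$ be a bounded relatively open subset of $H$, and assume $c\le0$ or $\overline O\subset H^\circ$. Let $w_1\geq0$ be upper semicontinuous on $\overline O$ and a subsolution in $O$. Let $w_2$ be continuous and positive on $\overline O$ and a supersolution in $O$. If $w_1\le w_2$ on $\overline O\setminus O$, then $w_1\le w_2$ in $O$.
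\end{lemma}

\begin{proof}
Suppose not. Put $\ell=1+|x+e_m|^2$, $v=w_1+\varepsilon\ell$ and $\tau=\max v/w_2>1$. For small $\varepsilon$ the maximum is attained only at points of $O$ where $w_1>w_2$. We have $M[\ell]>0$ and
$$M[\varphi+\varepsilon\ell]=M[\varphi]+\varepsilon M[\ell]+\frac{\varepsilon\varphi\ell}{2(\varphi+\varepsilon\ell)}\,|\nabla\log\varphi-\nabla\log\ell|^2I .$$
So there is $\eta>0$ such that, where $w_1\ge\frac12\min w_2$, the interior upper jets $(p,X)$ of $v$ satisfy
$$X-\frac{|p|^2}{2v}I-\eta(1+|p|^2)I\in\C .$$
On $\partial H$ the upper jets satisfy $p_m\ge c+2\varepsilon$.

Maximize $v(y)-\tau w_2(x)-j|x-y|^2-(c+\varepsilon)(y_m-x_m)$ on $\overline O\times\overline O$. Along a subsequence $j\to\infty$, both $x$ and $y$ tend to a point where $v=\tau w_2$, and $v(y)-\tau w_2(x)\to0$. Both test functions have gradient $p=2j(y-x)+(c+\varepsilon)e_m$.

If $y_m=0$, then $p_m\le c+\varepsilon$. If $x_m=0$, then $p_m\ge c+\varepsilon>\tau c$. Both are impossible. So $x$ and $y$ are interior, and the theorem of sums gives $X\le Y+o(1)I$. For large $j$ it follows that $Y-\frac{|p|^2}{2\tau w_2(x)}I\in\C^\circ$, a contradiction.
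\end{proof}

\subsection{Behavior at the puncture}
We call a solution $w$ on $H$ \emph{tame} if
$$L^2:=\limsup_{|x|\to\infty}\frac{w(x)}{|x|^2}<\infty$$
and the value $w^*(0)=L^2$ makes $w$ a subsolution on $\Hh$. Solutions on $\Hh$ are tame. The barriers in the next proof are adapted from \cite[Section 2]{CLL2}.

\begin{lemma}\label{tame}
If $\lambda_*,\lambda^*\notin\oG$, then every solution on $H$ is tame.
\end{lemma}

\begin{proof}
Choose $k>0$ with $(1+2k,-1,\dots,-1)\notin\oG$. With $r=|x-e_m|$, consider
$$\varphi=r^2(1-\delta r^{2k})^{-1/k}\quad\text{on }H\cap\{r\ge2,\ \delta r^{2k}<1\}.$$
The eigenvalues of $M[\varphi]$ are a positive multiple of $(1+2k,-1,\dots,-1)$, and $\partial_m\varphi\le-2$ on $\partial H$. Fix $T>|c|$ with $w\le Tr^2$ on $\{r=2\}$. No multiple $\tau\varphi$ with $\tau>T$ can touch $w$ from above, so $w\le T\varphi$. Letting $\delta\to0$ gives $L<\infty$.

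Suppose now that $L>0$ and that some $\varphi$ touches $w^*$ from above at $0$ with $\partial_m\varphi(0)<c$. Add $|x|^2+\eta x_m-Nx_m^2$ to $\varphi$, with $\eta$ small and $N$ large. Since $\lambda_*\notin\oG$, on a small half-ball we then have
$$w^*\le\varphi-|x|^2,\qquad M[\varphi]\notin\C,\qquad\partial_m\varphi<c .$$
The last two conditions persist when a small affine function is added. So for all small $q\in\R^m$ the maximum of $w^*-\varphi-q\cdot x$ is attained only at $0$. Hence $w^*\le\varphi-\varepsilon|x|$ for some $\varepsilon>0$.

Let $\xi$ be the tangent flat function of $\varphi$ at $0$. Then $w^*\le(1-\varepsilon'|x|)\xi$ on $\overline B_r\cap H$ for some $\varepsilon'>0$ and all small $r$. Put $\kappa=1-\varepsilon'r$, $\hat x=x/|x|$ and $\psi=\xi\,(r/|x|)^\alpha$ with $0<\alpha<1$. Uniformly in $\alpha$,
$$\frac{M[\psi]}\psi=\frac{\alpha(2+\alpha)}{2|x|^2}\big(2\hat x\otimes\hat x-I+O(|x|)\big).$$
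For small $r$ this lies outside $\C$, because $\lambda^*\notin\oG$.

If $\tau=\max w^*/\psi$ exceeds $\kappa$, it is therefore attained at a point of $\partial H$ with $0<|x|<r$. There $\partial_m(\tau\psi)=(w^*/\xi)\,\partial_m\xi$ and $\kappa<w^*/\xi\le1$. So $\partial_m(\tau\psi)<c$ for small $r$, which is impossible. Thus $w^*\le\kappa\psi$. Letting $\alpha\to0$ and then $x\to0$ gives $L^2\le\kappa L^2$, a contradiction.
\end{proof}

\section{Gradient estimates}\label{S3}

In this section $c>0$ and $w$ is a tame solution. The even extension $\bar w$ of $w$ is a subsolution of the interior equation on all of $\R^m\cup\{\infty\}$. Indeed, a function touching it from above on $\{x_m=0\}$ would satisfy both $\partial_m\varphi\ge c$ and $-\partial_m\varphi\ge c$.

\subsection{From the boundary to the interior}

\begin{proposition}\label{first}
The function $w$ is locally Lipschitz in $H^\circ$. At each point of differentiability, and for each smooth function touching $w$ from above at a point of $H$, the quantity \eqref{defa} satisfies $a\ge c$. In particular $p_m\ge c$.
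\end{proposition}

\begin{proof}
Give $H^\circ$ its hyperbolic metric, with distance $d$, and put $u=w/x_m$. Then $a=(u^2-|\nabla u|^2)/(2u)$. We use only that $w$ is a subsolution on $\Hh$ and a supersolution in $H^\circ$. These properties are invariant under hyperbolic isometries.

\emph{Step 1: $u(y)\le e^{d(x,y)}u(x)$.} We may assume $x=(0,x_m)$ and $y=(0,y_m)$ with $y_m<x_m$. For $T>x_m$ take $z=(0,T)$ and $r^2=(T-x_m)(T-y_m)$. Lemma \ref{comp}, applied to $\bar w_{z,r}$ and $w$ in $B_r(z)$, gives
$$\frac{T-x_m}{T-y_m}\,w(y)\le w(x).$$
Letting $T\to\infty$ we get $w(y)\le w(x)$, which is the claim.

\emph{Step 2: if $u\le t\cosh^2(d(o,\cdot)/2)$ for some point $o$, then $t\ge2c$.} Take $o=e_m$, so that $w\le\frac t4|x+e_m|^2$. The function $\varphi=\frac t4(|x+e_m|^2+\varepsilon x_m)$ has $M[\varphi]<0$ by \eqref{shift}. So the maximum $\tau\le1$ of $w/\varphi$ on $\Hh$ is attained on the boundary. This gives $\tau t(2+\varepsilon)/4\ge c$, and we let $\varepsilon\to0$.

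Since $e^d\le4\cosh^2(d/2)$, Steps 1 and 2 imply $u\ge c/2$.

\emph{Step 3.} For $\beta\ge0$ and $v>0$ put
$$\Psi_\beta(v,d)=\Big(\sqrt v\cosh\tfrac d2+\sqrt{(v-2\beta)_+}\,\sinh\tfrac d2\Big)^2\ \ge\ e^d\max\{v/4,\ v-2\beta\}.$$
If $v=\beta(1+\cosh s)$ with $s\geq0$, then $\Psi_\beta(v,d)=\beta(1+\cosh(s+d))$.

Fix $\tau>1$, then $0<\eta<\beta_*:=c(\tau-1)/(4\tau)$, and then a small $\varepsilon>0$. The function $\chi=\log\cosh d(e_m,\cdot)$ has bounded gradient and Hessian. Put
$$v=\tau e^{\varepsilon\chi}u+\eta,\qquad\mathcal R_\beta(x,y)=\frac{u(y)}{\Psi_\beta(v(x),d(x,y))}.$$
We claim that $\mathcal R_c\le1$.

The function $\Psi_\beta$ is a linear combination of $\cosh d$ and $\sinh d$ plus the constant $\min\{\beta,v/2\}$. As functions of $y$, both $y_m\cosh d$ and $y_m\sinh d$ are smooth and even in $y_m$ near $\partial H$. So $y_m\Psi_\beta$ extends smoothly to $\partial\Hh$, with normal derivative at most $\beta$. In particular $\mathcal R_\beta$ extends to an upper semicontinuous function on $H^\circ\times\Hh$.

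By Step 1, $\mathcal R_0\le1/\tau$ and $\mathcal R_\beta\le4e^{-\varepsilon\chi(x)}$. Since $v\ge c/2$, the supremum of $\mathcal R_\beta$ is continuous in $\beta$. If the claim fails, there is thus $\beta\in(0,c)$ for which $\mathcal R_\beta$ attains the maximum value $1$ at some $(x,y)$.

Here $y\notin\partial\Hh$ because $\beta<c$, and $y\ne x$ because $v>u$. Step 2 gives $v(x)>2\beta$. Step 1 gives $v(x)-2\beta\le v(x)/\tau$, and hence
$$\beta\ge\beta_*,\qquad v(x)\le v_*:=\frac{2c\tau}{\tau-1}.$$

Write $u=\beta(1+\cosh s_1)$ near $y$ and $v=\beta(1+\cosh s_2)$ near $x$, with $s_i>0$. Then $s_1(y)-s_2(x)-d(x,y)$ has a local maximum equal to $0$. For a jet $(e,X)$ of $s$ with $|e|=1$,
$$\M[\beta(1+\cosh s)]=\beta\sinh s\,(X-\coth s\ \Pi).$$
Apply \eqref{sums} with $\kappa=1$ and $\alpha=\sinh s_1/\sinh s_2$. Since $d=s_1-s_2$, the coefficient of $\Pi$ there equals $\alpha^2\coth s_1-\coth s_2$. As $u$ is a subsolution, for every $\eta'>0$ we obtain a lower jet of $v$ at $x$ with
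$$\M[v]+\eta'I\in\C,\qquad|\nabla v|^2=v^2-2\beta v .$$
For this jet,
$$\M[v-\eta]=\M[v]+\frac{\eta(2\beta-\eta)}{2(v-\eta)}I\ge\M[v]+\frac{\eta\beta_*}{2v_*}I,$$
$$e^{\varepsilon\chi}\M[e^{-\varepsilon\chi}(v-\eta)]=\M[v-\eta]+O(\varepsilon v_*).$$
For small $\varepsilon$ and $\eta'$ this gives a lower jet of $\tau u$ with $\M\in\C^\circ$. The contradiction proves the claim.

Let $\varepsilon\to0$, $\eta\to0$ and $\tau\to1$, in this order. We get $u(y)\le\Psi_c(u(x),d(x,y))$. By Step 2, $u\ge2c$. So $u=c(1+\cosh s)$ with $s\ge0$, and $s$ is $1$-Lipschitz. Hence $|\nabla u|^2\le u^2-2cu$ at points of differentiability and for interior test functions, which is $a\ge c$. On $\partial H$ the assertion is the boundary condition.
\end{proof}

\subsection{Regularity along the boundary}
From here on we assume (E). The next proof follows the method of Ishii and Lions \cite{IL}.

\begin{proposition}\label{lip}
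The function $w$ is locally Lipschitz in $H$.
\end{proposition}

\begin{proof}
Fix $R>0$, put $D=H\cap\overline B_{R+1}$, and fix $N>c/\min_Dw$. For $x_0\in H\cap B_R$ and $0<\delta<1$ put
$$\Phi(x,y)=e^{-Nx_m}\big(|x-y|+|x-x_0|^2+\delta\big).$$
Let $K$ be the least number with $w(y)\le w(x)(1+K\Phi)$ on $D\times D$. It suffices to bound $K$ independently of $x_0$ and $\delta$, since we may then take $x=x_0$ and let $\delta\to0$. The implied constants below do not depend on $x_0$ or $\delta$.

Suppose that $K$ is large, and let equality hold at $(x,y)$. Then $x\ne y$ and $K\Phi=O(1)$. Hence $|x-y|=O(K^{-1})$, $|x-x_0|=O(K^{-1/2})$, and $x,y\in B_{R+1}$. With $F=\log(1+K\Phi)$, the function $\log w(y)-\log w(x)-F$ has a maximum at $(x,y)$.

Put $e=(y-x)/|y-x|$. Then $p:=\nabla_yF=|p|e$, with $|p|$ comparable to $K$, and
$$p':=-\nabla_xF=p+N\Big(1-\frac{w(x)}{w(y)}\Big)e_m-\frac{2Ke^{-Nx_m}}{1+K\Phi}(x-x_0)=p+O(K^{1/2}).$$
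Proposition \ref{first} gives $p_m\ge c/w(y)>0$, so $y_m>0$. If $x_m=0$, then
$$p'_m\ge\frac c{w(y)}+N\Big(1-\frac{w(x)}{w(y)}\Big)>\frac c{w(x)},$$
against the boundary condition. So both points are interior.

We have $\nabla^2F=K(1+K\Phi)^{-1}\nabla^2\Phi-dF\otimes dF$. The form $\nabla^2\Phi$ is bounded on pairs of vectors whose difference is parallel to $e$. Let $S$ be the reflection in $e^\perp$. The theorem of sums, evaluated on $(0,e)$ and on $(S\zeta,\zeta)$, gives
$$X(e,e)\le-|p|^2+O(K),\qquad X-SYS\le-4|p|^2e\otimes e+O(K^{3/2})I .$$
The equation says that
$$Z=X+p\otimes p-\tfrac12|p|^2I\in\C,\qquad Z'=Y+p'\otimes p'-\tfrac12|p'|^2I\notin\C^\circ .$$
For large $K$ we have $Z(e,e)\le-|p|^2/3$ and
$$SZ'S\ge Z+4|p|^2e\otimes e-O(K^{3/2})I .$$
By (E) with $t=|p|^2/3$, the right side lies in $\C^\circ$ for large $K$. This is a contradiction.
\end{proof}

\subsection{The sharp bound}
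Let $J\subset H\times\R^m$ be the closure of the set of pairs $(x,\nabla w(x))$, where $w$ is differentiable at $x\in H^\circ$. The set $J_R=J\cap\{|x|\le R\}$ is compact, and $p_m\ge c$ on $J$. So $G$ and $z$ are continuous on $J$, and so is
$$P_R=G\,\frac{R^2-|z|^2}R .$$
We prove a maximum principle for $P_R$ by a weak Bernstein argument (cf. \cite{Bar}).

\begin{proposition}\label{mp}
If $\max_{J_R}P_R>0$, the maximum is attained at a point with $|x|=R$.
\end{proposition}

\begin{proof}
Give $B_R$ the hyperbolic metric $b^{-2}|dx|^2$, where $b=(R^2-|x|^2)/(2R)$. Put $u=w/b$ and $\ell=x_m/b$. Then $\ell$ is the hyperbolic sine of the signed distance to $\{x_m=0\}$, so $\ell''=\ell$ along geodesics. Using $|\nabla b|^2=1-2b/R$ for the Euclidean gradient, one finds in the hyperbolic metric
\begin{equation}\label{Pa}
P_R=\frac{|\nabla u|^2-u^2}{2u},\qquad a=\langle\nabla\ell,\nabla u\rangle-\ell\,\frac{|\nabla u|^2+u^2}{2u}.
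\end{equation}

Let $\mu_1>0$ be the maximum, and suppose that the conclusion fails. Then there are $0<\mu_2<\mu_1$ and $r<r'<R$ with $P_R\le\mu_2$ for $r\le|x|\le R$. The sets $D'=H\cap\overline B_r$ and $D=H\cap\overline B_{r'}$ are hyperbolically convex.

Fix $k\ge1/\theta$, and $\gamma>0$ with $\gamma\max_Du^k<\mu_1-\mu_2$. Let $\mu_0\ge\mu_1$ be the supremum of $P_R+\gamma u^k$ over the points of differentiability in $D$. Then $\mu(u):=\mu_0-\gamma u^k$ exceeds $\mu_2$ on $u(D)$. Write $u=U(s)$, where
$$\dot U=\sqrt{U^2+2U\mu(U)} .$$
Dots denote derivatives in $s$, and primes derivatives of $\mu$. By \eqref{Pa}, the Lipschitz constant of $s$ on $D$ is exactly $1$, and $|\nabla s|\le1-\eta$ on $D\setminus D'$ for some $\eta>0$.

\emph{Choice of pairs.} For $1-\eta<\kappa<1$, maximize $s(y)-s(x)-\kappa\,d(x,y)$ on $D\times D$. The maximum is positive, so $x\ne y$. Both points lie in $D'$, since otherwise moving one towards the other would increase the function.

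Let $\kappa\to1$. If $d(x,y)$ does not tend to $0$, a limit pair satisfies $s(y)-s(x)=d(x,y)>0$. The endpoints of any subsegment are then maximizers for $\kappa=1$. In either case we obtain a sequence of maximizers in $D'\times D'$, converging to a point of the diagonal, with
$$\kappa\to1,\qquad0<d\to0,\qquad s(y)-s(x)=d+o(d).$$

\emph{Coefficients.} For a jet $(\kappa e,X)$ of $s$ we have $\M[u]/\dot U=X+Q_\kappa\,e\otimes e-T_\kappa\Pi$, where
$$T_\kappa=\frac{\kappa^2\dot U^2+U^2}{2U\dot U},\qquad Q_\kappa=\kappa^2\frac{\ddot U}{\dot U}-T_\kappa .$$
Put $T=T_1=(U+\mu)/\dot U$ and $Q=Q_1=U\mu'/\dot U<0$. Differentiating,
$$\dot T=1+\mu'-T(T+Q),\qquad\dot Q=\mu'+U\mu''-Q(T+Q).$$
Hence $A:=\dot Q+2TQ$ and $B:=1-T^2-\dot T$ satisfy
$$B=\frac{\mu|\mu'|}{U+2\mu}<|\mu'|,\qquad B-A=(k+1)|\mu'|+Q^2 .$$
Therefore
\begin{equation}\label{gain}
\theta(B-A)>B>0 .
\end{equation}
Below, $T,Q,A,B$ are evaluated at the limit point. After passing to a subsequence, one of three cases holds throughout.

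\emph{Case 1: $y\in\partial H$.} Then $\ell(y)=0$ and $\langle\nabla\ell,e\rangle(y)\le0$. By \eqref{Pa} the test function at $y$ has $a\le0$, which is impossible.

\emph{Case 2: $x\in\partial H$.} Put $\nu=\langle\nabla\ell,e\rangle(x)$. Then $\ell(y)=\nu\sinh d$ and $\langle\nabla\ell,e\rangle(y)=\nu\cosh d$. Proposition \ref{first} at $y$ and the boundary condition at $x$ give
$$\nu\,\dot U(s(y))\big(\kappa\cosh d-T_\kappa(s(y))\sinh d\big)\ \ge\ c\ \ge\ \nu\kappa\,\dot U(s(x)).$$
For small $d$ the first inequality forces $\nu>0$. Subtract the right side from the left, divide by $\nu d$, and pass to the limit. We get $\ddot U-T\dot U\ge0$, that is, $Q\ge0$. This is false.

\emph{Case 3: $x,y\in H^\circ$.} Apply \eqref{sums} with $\alpha=1+Td$ and error $d^2$. The coefficient of $\Pi$ there is $(1+T^2)d+o(d)$. The equation gives
\begin{align*}
Z&=\alpha^2\big(X+Q_\kappa(s(y))\,e\otimes e-T_\kappa(s(y))\,\Pi\big)\in\C,\\
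Z'&=Y+Q_\kappa(s(x))\,e\otimes e-T_\kappa(s(x))\,\Pi\notin\C^\circ .
\end{align*}
By \eqref{sums}, $Z(e,e)\le Q+o(1)$ and $Z-Z'\le d\,(A\,e\otimes e+B\,\Pi)+o(d)I$. Thus
$$Z'\ge Z+(B-A)\,d\ e\otimes e-(Bd+o(d))I .$$
For small $d$, condition (E) applies to $Z$ with $t=(B-A)d$. By \eqref{gain} we conclude that $Z'\in\C^\circ$, a contradiction.
\end{proof}

Varying $R$ now gives a Riccati inequality.

\begin{proposition}\label{second}
We have $G\le L^2$ on $J$. Equivalently, $\sqrt w$ is $L$-Lipschitz on $H$.
\end{proposition}

\begin{proof}
The function $\mathcal G(R)=\max_{J_R}G\,(1-|z|^2/R^2)$ is non-decreasing. Fix $W>L^2$, and $R_0$ with $w\le W|x|^2$ for $|x|\ge R_0$.

Suppose that $\mathcal G(R)>W$ for some $R\ge R_0$. By Proposition \ref{mp} there is a maximizer with $|x|=R$. Put $\zeta=|z|/R<1$ there. Then
$$GR^2(1-\zeta)^2\le G|x-z|^2=w(x)\le WR^2 .$$
Hence $\mathcal G\le W(1+\zeta)/(1-\zeta)$, that is, $\zeta\ge(\mathcal G-W)/(\mathcal G+W)$. The same element of $J$ competes for all larger radii. So wherever $\mathcal G$ is differentiable,
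$$\mathcal G'\ge\frac{2G\zeta^2}R=\frac2R\,\frac{\zeta^2}{1-\zeta^2}\,\mathcal G\ge\frac{(\mathcal G-W)^2}{2WR}.$$
From this radius on, $-1/(\mathcal G-W)$ is negative and non-decreasing, with derivative at least $1/(2WR)$ almost everywhere. This is impossible. So $\mathcal G\le W$. Let $R\to\infty$ and then $W\to L^2$, and recall that $G=|\nabla\sqrt w|^2$.
\end{proof}

\section{A classification theorem on $\Hem$}\label{S4}

\begin{theorem}\label{A}
Assume {\rm(E)}, and let $w$ be a solution on $\Hh$. Then $c>0$ and $w=\frac c{2|z_m|}|x-z|^2$ with $z_m<0$. Thus $g$ is the metric of a Euclidean ball of radius $1/c$.
\end{theorem}

\begin{proof}
We first show that, for $G,t>0$ and $z'\in\R^{m-1}$,
\begin{equation}\label{below}
G(|x'-z'|^2+t^2)\le w(x',0)\ \text{ for all }x'\quad\Longrightarrow\quad2Gt\le c .
\end{equation}
For $0<t'<t$, put $\varphi=G(|x'-z'|^2+(x_m+t')^2+t^2-t'^2)$. By \eqref{shift}, $M[\varphi]>0$. So the minimum $\tau$ of $w/\varphi$ on $\Hh$ is attained on the boundary, and hence $\tau\ge1$. The boundary condition gives $2\tau Gt'\le c$, which proves \eqref{below}. The hypothesis of \eqref{below} holds when $G$ is small, so $c>0$.

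Let $\xi$ be the tangent flat function at a point of differentiability, and let $V\in\partial H$. The Kelvin transform $w_{V,1}$ is a solution on $\Hh$ with $L^2=w(V)$. One of its tangent flat functions is $\xi_{V,1}$, whose leading coefficient is $\xi(V)$. Proposition \ref{second} gives $\xi(V)\le w(V)$.

Now take two tangent flat functions $\xi_i=G_i|x-z_i|^2$, with $z_i=(z_i',-t_i)$. By Proposition \ref{first}, $2G_it_i\ge c$. On $\partial H$ their average lies below $w$. It has the form $G(|x'-z'|^2+t^2)$, with
$$4G^2t^2=(G_1t_1+G_2t_2)^2+G_1G_2|z_1-z_2|^2 .$$
By \eqref{below} the left side is at most $c^2$. Therefore $z_1=z_2$ and $2G_it_i=c$. So all tangent flat functions coincide, and $w$ equals this function. An inversion centered at $z$, followed by a dilation, is an isometry from $(\Hh,g)$ onto a ball of radius $1/c$.
\end{proof}

As in \cite{AE}, the result passes to locally conformally flat manifolds.

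\begin{corollary}
Assume {\rm(E)} and $m\ge3$. Let $(\mathcal N,g)$ be a smooth, compact, simply connected, locally conformally flat manifold with connected umbilic boundary. If $g$ satisfies \eqref{P}, then $c>0$ and $(\mathcal N,g)$ is a Euclidean ball of radius $1/c$.
\end{corollary}

\begin{proof}
The double of $\mathcal N$ is closed, simply connected and locally conformally flat. By Kuiper's theorem \cite{Ku}, it is conformal to $\mathbb S^m$. The involution of the double is a M\"obius map fixing a hypersurface pointwise, hence a reflection. So $\mathcal N$ is conformal to $\Hem$, and Theorem \ref{A} applies.
\end{proof}

\section{Hemisphere punctured at the boundary}\label{S5}

\begin{theorem}\label{B}
Assume {\rm(E)} and $\lambda^*\notin\oG$, and let $w$ be a solution on $H$.
\begin{enumerate}
\item If $c>0$, then $w=\frac c{2|z_m|}|x-z|^2$ with $z_m<0$.
\item If $c=0$, then $w$ is constant.
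\item If $c<0$, then $\mu_\Gamma<\infty$ and $w=w_0(1+k|c|x_m/w_0)^{-1/k}$, where $w_0>0$ and $k=(\mu_\Gamma-1)/2$.
\end{enumerate}
For $c\le0$, condition {\rm(E)} can be replaced by $\lambda_*\notin\oG$.
\end{theorem}

\begin{proof}
By Lemmas \ref{cones} and \ref{tame}, $w$ is tame.

\emph{The case $c>0$.} By Proposition \ref{second}, $\sqrt w$ is $L$-Lipschitz, and $L>0$ because $w$ is not constant. In view of Theorem \ref{A}, it suffices to show that $w^*$ is continuous at $0$ and is a supersolution there.

Extend $w^*$ evenly. Near $0$ we have $\sqrt{w^*}\le L+C|x|$ and $|\nabla\sqrt{w^*}|\le C/|x|$. If $w^*$ is discontinuous at $0$, there are therefore $x_j\to0$, $\eta\in(0,L)$ and $\rho\in(0,1)$ such that
$$\sqrt{w^*}\le L-\eta\quad\text{on }\overline B_{\rho|x_j|}(x_j).$$
On $\rho\le|x|\le2$ consider $\phi=1-\varepsilon(|x|^{-N}-2^{-N})$. Then
$$M[\phi]\le\nabla^2\phi=\varepsilon N|x|^{-N-2}\big(I-(N+2)\hat x\otimes\hat x\big).$$
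Since $\lambda_*\notin\oG$, we can fix $N$ so large that $M[\phi]\notin\C$. We then fix $\varepsilon>0$ so small that $\phi\ge(1-\eta/L)^2$.

On the annulus $\rho|x_j|\le|x-x_j|\le2|x_j|$, the quotient $w^*(x)/\phi((x-x_j)/|x_j|)$ attains its maximum on the boundary. So it is at most $(L+3C|x_j|)^2$. At $x=0$ this reads
$$L^2\le(L+3C|x_j|)^2\big(1-\varepsilon(1-2^{-N})\big),$$
which is false for large $j$. Hence $w^*$ is continuous.

Next suppose that $\varphi$ touches $w^*$ from below at $0$, with $\partial_m\varphi(0)>c$. The Kelvin transform of its tangent flat function is $\xi=L^2|x-z|^2$, where $-2L^2z_m=\partial_m\varphi(0)$. We have $w\ge\xi-C$ near infinity, so
$$\liminf_{|x|\to\infty}\big(\sqrt w-L|x-z|\big)\ge0 .$$
The function in parentheses is non-increasing along rays from $z$. Since $z_m<0$, these rays stay in $H$ once they enter it. Hence $w\ge\xi$ on $H$.

For $0<\tau<1$ the function $w-\tau\xi$ then attains a positive minimum $t$. By \eqref{shift}, $M[\tau\xi+t]>0$, so the minimum lies on $\partial H$. This gives $\tau\,\partial_m\varphi(0)\le c$, which is false for $\tau$ near $1$. This proves (1).

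\emph{The case $c\le0$.} Lemma \ref{comp} gives $w_{z,r}\le w$ in $B_r(z)\cap H$ for all $z\in\partial H$ and $r>0$. Let these balls converge to a half-space bounded by a vertical hyperplane. In the limit, $w$ at any point of that half-space is at least $w$ at its mirror image. The half-space is arbitrary, so $w=w(x_m)$.

For a test function $\varphi(x_m)$, put $q=\varphi'^2/(2\varphi)$. The eigenvalues of $M[\varphi]$ are $(\varphi''-q,-q,\dots,-q)$. If $\mu_\Gamma=\infty$, every test function from above at an interior point has $\varphi'=0$. Then $w$ is constant and $c=0$.

If $\mu_\Gamma<\infty$, the eigenvalues lie in $\oG$ exactly when $\varphi''\ge(\mu_\Gamma+1)q$. They lie in $\Gamma$ exactly when this inequality is strict. (For $q=0$ we use $\lambda_*\notin\oG$.) With $k=(\mu_\Gamma-1)/2$ we have
$$(\varphi^{-k})''=-k\varphi^{-k-1}\big(\varphi''-(\mu_\Gamma+1)q\big).$$
So $w^{-k}$ is both concave and convex in the viscosity sense, and hence affine. The boundary condition fixes its slope, which gives (2) and (3).
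\end{proof}

We now show that the conditions on the cone are needed.

\begin{theorem}\label{Csharp}
Let $c>0$.
\begin{enumerate}
\item If $\lambda_*\in\oG$, there is a non-flat $C^{1,1}$ solution on $\Hh$.
\item If $\lambda^*\in\oG$, there is a non-flat smooth solution on $H$.
\end{enumerate}
If $\Gamma$ or its complement is convex, then all solutions on $\Hh$ are flat if and only if $\lambda_*\notin\oG$, and all solutions on $H$ are flat if and only if $\lambda_*,\lambda^*\notin\oG$.
\end{theorem}

\begin{proof}
(1) The cone $\Gamma$ contains no vector with non-positive entries, so $\lambda_*\in\partial\Gamma$. Put
$$w(x)=\begin{cases}\frac c2\,|x+e_m|^2,&|x|\le1,\\[2pt] c\,(|x|+x_m),&1\le|x|\le2,\\[2pt] \frac c4\,|x+2e_m|^2,&|x|\ge2.\end{cases}$$
This function is $C^{1,1}$ on $\Hh$, and $\partial_mw=c$ on the boundary. We have $M[w]=-c|x|^{-1}\hat x\otimes\hat x$ in the middle region and $M[w]=0$ in the other two. Both matrices lie in $\partial\C$. At an interface, the Hessian of a test function from above is at least both one-sided Hessians, and that of a test function from below is at most both. So $w$ is a solution.

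(2) Here $0\le\mu_\Gamma\le1$ and $(\mu_\Gamma,-1,\dots,-1)\in\partial\Gamma$. Take
$$w=\Big(1+\frac{1-\mu_\Gamma}2\,c\,x_m\Big)^{2/(1-\mu_\Gamma)}\ \text{ if }\mu_\Gamma<1,\qquad w=e^{cx_m}\ \text{ if }\mu_\Gamma=1 .$$
The eigenvalues of $M[w]$ are a positive multiple of $(\mu_\Gamma,-1,\dots,-1)$, and $w'(0)=c$.

The last assertion now follows from Lemma \ref{cones} and Theorems \ref{A} and \ref{B}.
\end{proof}

For example, let $m\ge3$ and let $\Gamma$ be the set where the second largest entry is positive. Then $\lambda^*\notin\oG$ but $\lambda_*\in\oG$. The Liouville theorems of \cite{CLL1,CLL2} apply to this cone, yet \eqref{P} has non-flat solutions, even on the closed hemisphere.

\section{The 2-dimensional case}\label{S6}

For $m=2$ we define $\lambda(g)$ as the eigenvalues of $wM[w]$, in agreement with \cite{AE}. All the proofs above apply. Every cone in our class is now a sector, so it is convex or has convex complement. Moreover, $\lambda_*\in\oG$ only for $\Gamma=\{\max(\lambda_1,\lambda_2)>0\}$, and $\lambda^*\notin\oG$ exactly when $\Gamma\subsetneq\Gamma_1$. Theorem \ref{Csharp} therefore gives a complete answer.

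\begin{theorem}
Let $m=2$ and $c>0$. All solutions of \eqref{P} on $\overline{\mathbb S^2_+}$ are flat if and only if $\Gamma\ne\{\max(\lambda_1,\lambda_2)>0\}$. All solutions on the half-plane are flat if and only if $\Gamma\subsetneq\Gamma_1$.
\end{theorem}

\end{document}
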